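\documentclass[onecolumn,pra,amssymb,amsmath]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\MM}{\mathbb M}
\newcommand{\eps}{\epsilon}
\newcommand{\Meff}{M_{\rm eff}}

\begin{document}
\title{Exact hydrodynamic and dispersive masses of the charged polaron in a nonlinear fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an impurity coupled by a smooth potential to an ideal compressible fluid in three dimensions, without linearizing the fluid equations. For a classical impurity driven by a slowly varying force of size $\eps$, we prove that the flow stays free of shocks up to times $T/\eps$, and that the particle obeys Newton's law with a velocity dependent mass tensor up to an error $O(\eps^2)$. The attraction may be arbitrarily strong, and the velocity and $T$ are restricted only by the requirement that the flow be subsonic. For weak potentials and low velocities, the added mass is one third of the value proposed by My\'sliwy, Wysocki and Jachymski. For a quantum impurity in an adiabatically responding fluid, we find in closed form the dispersive mass that those authors obtained from numerical fits. It depends on the initial wave packet, and for slow packets it tends to the bare mass at every coupling. The two masses are therefore inequivalent also beyond weak coupling.
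\end{abstract}
\maketitle

\section{Introduction}

A body cannot be accelerated through a fluid without accelerating some of the fluid too. It then responds to a force as if it carried an \emph{added mass}, which for a sphere in an incompressible liquid is half the displaced mass~\cite{LL}. The same idea describes electrons in polar crystals~\cite{LP}, ions in liquid helium~\cite{Atkins} and nuclei in the crust of neutron stars~\cite{MB}. Ions in ultracold gases~\cite{Tomza} are a demanding example, since they can change the density around them by a large factor.

My\'sliwy, Wysocki and Jachymski~\cite{MWJ} described such an ion by coupling it to the Euler equations. They linearized the fluid and expanded at small velocity to obtain a \emph{hydrodynamic mass}. They also extracted a \emph{dispersive mass} from the numerically computed spreading of a quantum wave packet, and found that the two disagree. For strong impurities, the mass is usually defined through the energy of a steady flow. This goes back to Gross~\cite{Gross}, was carried out for a given density profile by Lehmann~\cite{Lehmann}, and was recently done numerically for ions in a condensate~\cite{Wysocki}. Such a definition does not show that the mass governs the actual motion. Rigorous results on the motion are available for \emph{linear} media. Komech, Kunze and Spohn~\cite{KKS} derived the effective dynamics of a particle coupled to a wave field, and subsonic inertial motion in a linearized Bose gas was treated in~\cite{Egli,FG}. For a rigid body in a nonlinear compressible fluid, recent work gives local well-posedness~\cite{RS} and a conditional incompressible limit~\cite{BNR}. We know of no derivation of an added mass from the nonlinear time-dependent equations at finite Mach number. One difficulty is that even weak sound waves can steepen into shocks~\cite{Sideris}.

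Our aim is to give such a derivation and to make the comparison of the two masses exact. In the first part, we couple Newton's equation to the full Euler equations and prove that a slowly driven particle satisfies $\MM(\dot R)\ddot R=f+O(\eps^2)$. Here $\MM(v)$ is the derivative of the momentum of the steady flow with respect to its velocity. The result holds for times in which the velocity changes by a finite fraction of the sound velocity. It requires no smallness of the coupling and no decay estimates for sound. It also corrects the formula of~\cite{MWJ} by a factor of three.

In the second part, the particle obeys the adiabatic Schr\"odinger equation of~\cite{MWJ}, which we extend to a nonlinear equation of state. We prove that the dispersive mass is $M(1-E_b/E_k)^{-1/2}$, where $E_k$ and $E_b$ are the kinetic and binding energies of the initial packet. This holds for all packets at weak coupling, and for slow packets at any coupling.

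\section{Classical regime}

\subsection{The model and its reduction}

A particle of mass $M$ at $R(t)$ moves through a fluid of atoms of mass $m$, with number density $\rho$ and velocity $u$. Let $h(\rho)$ be the chemical potential, measured from its value at the bulk density $\rho_0$, and let $p(h)$ be the pressure, so that $\rho=p'(h)$. The local sound velocity is given by $mc(\rho)^2=\rho h'(\rho)$, and $c=c(\rho_0)$. The equations of motion are
\begin{equation}\label{EN}
\partial_tu+u\cdot\nabla u=-\frac{\nabla[h(\rho)+V(x-R)]}{m},\qquad
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad
M\ddot R=\int\rho\,\nabla V(x-R)\,dx+f .
\end{equation}
We make the following assumptions.
\begin{itemize}
\item The function $h$ is smooth on $(0,\infty)$, $h'>0$, and $c(\rho)$ is nondecreasing. The degenerate Fermi gas, the mean-field Bose gas and the isothermal classical gas all qualify.
\item The potential $V$ is smooth and radial, $V$ and all its derivatives are integrable, and $V_1=x\cdot\nabla V$ is bounded and integrable.
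\item The particle creates no vacuum, that is, $\sup V<-h(0^+)$. This allows attractive potentials of any depth, such as the ion--atom potential $-C_4/(b^2+x^2)^2$.
\item The flow is irrotational. This property is preserved in time.
\end{itemize}
We set $m=1$ until Sec.~\ref{disc}. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^3)$.

Put $v=\dot R$, $\phi=\rho-\rho_0$ and $U=(\phi,u)$. In the coordinates $y=x-R(t)$, the fluid equations read
\begin{equation}\label{ham}
\partial_tU=JG,\qquad G=N(U)+(V,0)-v\cdot KU,
\end{equation}
where
\[
J(\beta,j)=-(\nabla\cdot j,\nabla\beta),\qquad N(U)=\big(\tfrac12|u|^2+h(\rho),\,\rho u\big),\qquad K_iU=(u_i,\phi e_i).
\]
Let $X^s$ be the space of fields $U\in H^s$ with $\nabla\times u=0$, and let $\Pi$ be the orthogonal projection onto $X^0$. The operator $J$ is antisymmetric, $J=J\Pi$, and $\|JU\|=\|\nabla\Pi U\|$.

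The fluid carries the momentum $Q(U)=\int\phi u=\frac12\langle U,KU\rangle$. Integrating by parts in \eqref{ham} gives $\dot Q=-\int\phi\nabla V$, so Newton's equation is equivalent to
\begin{equation}\label{mom}
\dot P=f,\qquad P=Mv+Q(U).
\end{equation}
As in the linear theory~\cite{KKS}, we use $P$ as a variable. Substituting $v=(P-Q(U))/M$ makes $G$ a function $G(U,P)$, whose derivative in $U$ is the symmetric operator
\begin{equation}\label{S}
S(U,P)=A+\frac1M\sum_{i}|K_iU\rangle\langle K_iU|,\qquad
A=\begin{pmatrix}h'(\rho)&(u-v)^T\\u-v&\rho\,\mathbf 1\end{pmatrix}.
\end{equation}
The matrix $A$ is positive definite exactly when $|u-v|<c(\rho)$, and the recoil of the particle adds a nonnegative term. All our estimates rest on this positivity.

\subsection{Steady flows}

A \emph{subsonic steady flow} with velocity $v$ is a field $U\in\bigcap_sX^s$ with $\inf\rho>0$, $\Pi G=0$, and $A\ge a$ for some constant $a>0$. For $v=0$ one is given by $u=0$ and the static profile
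\begin{equation}\label{static}
\rho_s=p'(-V),\qquad\phi_s=\rho_s-\rho_0 .
\end{equation}
Steady subsonic flow past an obstacle is a classical subject~\cite{FinnGilbarg}. We derive the few facts that we need.

\subsubsection{Existence, uniqueness and the mass tensor}

For each $v$ there is at most one such flow. Indeed, with $q=u-v$, the first component of $\Pi G=0$ gives $\rho=p'(\frac12v^2-\frac12q^2-V)$. At fixed $y$, the subsonic values of $q$ form a ball, because $c(\rho)$ does not increase with $|q|$. On this ball the map $q\mapsto\rho q$ has the positive Jacobian $\rho(\mathbf 1-qq^T/c(\rho)^2)$, so it is strictly monotone. For two flows, $\rho_1q_1-\rho_2q_2$ is divergence free, $q_1-q_2$ is curl free, and both lie in $L^2$. They are therefore orthogonal, which forces $q_1=q_2$.

At a subsonic steady flow, $\Pi A$ and $\Pi S$ are invertible on $X^0$ because $S\ge A\ge a$. Commuting with derivatives shows that they are invertible on every $X^s$. The implicit function theorem, applied to $\Pi[N(U)+(V,0)-v\cdot KU]=0$, then gives subsonic solutions for nearby $v$. They belong to all $X^s$ by elliptic regularity. Hence the set of admissible velocities is open and rotation invariant, it contains $0$, and on it the flow $U_v$ is a smooth function of $v$ in each $X^s$.

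Let $v_c\in(0,c]$ be the radius of the largest admissible ball centered at $0$. If $V$ is scaled to zero, the same argument around $U=0$ shows that $v_c\to c$. For $|v|<v_c$ we define
\begin{equation}\label{MM}
P(v)=Mv+Q(U_v),\qquad\MM(v)=\frac{\partial P}{\partial v}.
\end{equation}
The steady equation gives $\Pi A\,\partial_{v_j}U_v=\Pi K_jU_v$. Thus $\MM$ is symmetric and, for a unit vector $e$,
\begin{equation}\label{var}
e\cdot\MM(v)e=M+\max_{w\in X^0}\big[2\langle e\cdot KU_v,w\rangle-\langle w,Aw\rangle\big]\ge M .
\end{equation}
It follows that $v\mapsto P(v)$ is a diffeomorphism onto a ball. We write $\bar v(P)$ for its inverse, $\bar U(P)=U_{\bar v(P)}$, and $\bar S=S(\bar U(P),P)$.

\subsubsection{Behavior at long wavelengths}

Define, in terms of the Fourier variable $\xi$, the dual norms
\[
\|g\|_Y=\|\max(1,|\xi|^{-1})\hat g\|,\qquad\|w\|_*=\|\min(1,|\xi|)\hat w\|\le\|\nabla w\|,
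\]
and let $Y=\{g\in X^0:\|g\|_Y<\infty\}$. In three dimensions, $\|g\|_Y\le C(\|g\|_{L^1}+\|g\|)$. Let $A_\infty=N'(0)-v\cdot K$ be the limit of $A$ at infinity. Then $\Pi A_\infty$ is a Fourier multiplier bounded below by $a$, so it is invertible on $Y$. The steady equation can be written as
\[
\Pi A_\infty U_v=-(V,0)-\Pi[N(U_v)-N'(0)U_v].
\]
The bracket is at least quadratic in $U_v$, so it is a smooth function of $v$ with values in $L^1\cap L^2$. Therefore \emph{$\bar U(P)$ is a smooth function with values in $Y$}.

Similarly, if $\Pi\bar Sz=g\in Y$, then $\Pi A_\infty z=g-\Pi(\bar S-A_\infty)z$. Here $(A-A_\infty)z\in L^1\cap L^2$ and $\|K_i\bar U\|_Y<\infty$, so $\|z\|_Y\le C\|g\|_Y$.

This yields an elliptic estimate with no lower order term:
\begin{equation}\label{ell}
\|\nabla w\|_{H^k}\le C\|J\bar Sw\|_{H^k},\qquad w\in X^{k+1},\quad k=0,1,2,
\end{equation}
uniformly for $P$ in compact sets. To prove it, put $\eta=\Pi\bar Sw$, so that $\|\nabla\eta\|_{H^k}=\|J\bar Sw\|_{H^k}$. For $g$ and $z$ as above,
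\[
\langle g,w\rangle=\langle z,\eta\rangle\le C\|g\|_Y\|\nabla\eta\|,
\]
and hence $\|w\|_*\le C\|\nabla\eta\|$. Next apply $\partial^\alpha$, $|\alpha|\ge1$, to $\eta=\Pi\bar Sw$ and pair with $\partial^\alpha w$:
\[
a\|\partial^\alpha w\|\le\|\partial^\alpha\eta\|+\|[\partial^\alpha,A]w\|+C|\langle K\bar U,w\rangle| .
\]
The last term is at most $C\|w\|_*$. So is the part $(\partial^\alpha A)w$ of the commutator, since $\partial^\alpha A\in L^3\cap L^\infty$, while the low and high frequencies of $w$ are bounded by $C\|w\|_*$ in $L^6$ and $L^2$, respectively. The other terms of the commutator contain derivatives of $w$ of orders $1,\dots,|\alpha|-1$. Induction on $|\alpha|$ gives \eqref{ell}.

\subsection{Slow driving}

We now apply the force $f=\eps F(\eps t,\eps R)$, where $F$ is smooth and bounded together with its derivatives. We first assume $F(0,0)=0$. This covers a field that is ramped up from zero, and a particle launched from the center of a wide trap. The motion will be compared with the solution of
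\begin{equation}\label{eff}
\MM(\bar R')\,\bar R''=F(\tau,\bar R),\qquad\bar R(0)=0,\quad\bar R'(0)=v_0,
\end{equation}
where primes are derivatives in $\tau=\eps t$.

\begin{theorem}\label{thm1}
Suppose that $|\bar R'(\tau)|<v_c$ for $0\le\tau\le T$. There are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, the solution of \eqref{EN} with $R(0)=0$, $\dot R(0)=v_0$ and $U(0)=U_{v_0}$ is smooth for $0\le t\le T/\eps$. On this interval $\|U-U_{\dot R}\|_{H^3}\le C\eps$, and
\begin{gather}
|\MM(\dot R)\ddot R-f|\le C\eps^2,\label{newton}\\
|\eps R(t)-\bar R(\eps t)|+|\dot R(t)-\bar R'(\eps t)|\le C\eps^2 .\label{traj}
\end{gather}
\end{theorem}

In particular, the position is known to within $O(\eps)$ along a path of length of order $1/\eps$.

We use the standard local theory of symmetric hyperbolic systems~\cite{Kato,Majda}. For data in all $H^s$, it gives a unique smooth solution, which persists as long as $\|U\|_{H^3}$, $|v|$ and $\sup1/\rho$ remain bounded. The equation for $R$ is Lipschitz in $(R,\phi)\in\mathbb R^3\times L^2$ and is simply included in the usual iteration. So only a priori bounds are needed. Following a common practice for quasilinear waves, we estimate time derivatives by energy and space derivatives by ellipticity.

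\subsubsection{Approximate solution}

Since $\partial_P\bar U\in Y$, we can invert $J$ on it and define
\begin{equation}\label{Ua}
\Gamma(P)=(\Pi\bar S)^{-1}J^{-1}\partial_P\bar U,\qquad U^a=\bar U(P)+\Gamma(P)\dot P,\qquad w=U-U^a .
\end{equation}
Here $P(t)$ is the true total momentum, and $\Gamma$ is smooth in $P$ with values in each $X^s$. Because $J\bar S\Gamma=\partial_P\bar U$, the residual $r=JG(U^a,P)-\partial_tU^a$ equals
\begin{equation}\label{res}
r=J\big[G(\bar U+\Gamma\dot P,P)-G(\bar U,P)-\bar S\Gamma\dot P\big]-(\dot P\cdot\partial_P\Gamma)\dot P-\Gamma\ddot P .
\end{equation}
All terms but the last are at least quadratic in $\dot P$. The error satisfies
\begin{equation}\label{weq}
\partial_tw=J[G(U,P)-G(U^a,P)]+r=J\tilde Sw+r,\qquad\tilde S=\int_0^1S(U^a+\theta w,P)\,d\theta .
\end{equation}
Write $w_k=\partial_t^kw$ and
\[
\mathcal D=\|\nabla w\|_{H^2}+\sum_{k=1}^3\|w_k\|_{H^{3-k}} .
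\]
By Sobolev's inequality, $\|w\|_{L^\infty}\le C\mathcal D$.

At $t=0$ we have $\dot P=0$ and $w=0$. Differentiating \eqref{ham} gives $\partial_tU=\partial_t^2U=0$ and $\partial_t^3U=-M^{-1}J(\ddot P\cdot KU)=O(\eps^2)$ at that time. The first three time derivatives of $U^a$ are also $O(\eps^2)$ there. Hence $\mathcal D(0)\le C\eps^2$.

Fix a closed ball $\mathcal P$ in the domain of $\bar U$ whose interior contains $P(\bar R'(\tau))$ for all $0\le\tau\le T$. We work on an interval $[0,t_*]\subset[0,T/\eps]$ on which
\begin{equation}\label{boot}
P\in\mathcal P,\qquad\|w\|\le\eps^{1/2},\qquad\mathcal D\le\eps,
\end{equation}
and show that all three conditions improve. The constants below do not depend on $\eps$ or $t_*$. For small $\eps$, \eqref{boot} keeps $U^a+\theta w$ close to $\bar U(P)$ in $H^3$. So $S=S(U,P)$ and $\tilde S$ are bounded on $L^2$, and bounded below by $a/2$.

From $\dot P=\eps F(\eps t,\eps R)$ we get $|\dot P|\le C\eps$ and $|\ddot P|\le C\eps^2$. Now take $j=1,2,3$ in turn. The derivative $\partial_t^jU^a$ involves derivatives of $P$ only up to order $j+1$, and is $O(\eps^j)$ in every $H^s$. Then $Mv=P-Q(U)$ and \eqref{boot} give $|\partial_t^jv|\le C\eps$. Finally,
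\[
\partial_t^{j+2}P=\eps^2(\partial_t^jv\cdot\nabla)F+O(\eps^3)=O(\eps^3).
\]
Inserting these bounds in \eqref{res}, we have for every $s$
\begin{equation}\label{sizes}
\|\partial_t^jU^a\|_{H^s}\le C\eps^j,\qquad\|r\|_{H^s}\le C\eps^2,\qquad\|\partial_t^jr\|_{H^s}\le C\eps^3\qquad(j=1,2,3).
\end{equation}

\subsubsection{Energy of the error}

The fields $\partial_t(U^a+\theta w)$ are $O(\eps)$ in $H^2\subset L^\infty$. Hence $\partial_tS$ and $\partial_t\tilde S$ are $O(\eps)$ as operators on $L^2$. Since $J$ is antisymmetric, \eqref{weq} gives
\[
\frac d{dt}\langle w,\tilde Sw\rangle=\langle w,(\partial_t\tilde S)w\rangle+2\langle\tilde Sw,r\rangle\le C\eps\|w\|^2+C\eps^2\|w\| .
\]
By Gronwall's inequality and $t\le T/\eps$,
\begin{equation}\label{L2}
\|w\|\le C\eps .
\end{equation}
Thus both $w$ and $\Gamma\dot P$ are $O(\eps)$ in the norm $\sum_{k=0}^3\|\partial_t^k\cdot\|_{H^{3-k}}$. In three dimensions this norm is submultiplicative up to a constant.

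The operator $\tilde S-\bar S$ depends smoothly on $(w,\Gamma\dot P)$ and vanishes when both vanish. Therefore $(\tilde S-\bar S)w$ is $O(\eps^2)$ in the same norm. The time derivatives of $\bar S$ are $O(\eps)$. Differentiating \eqref{weq} $k$ times, we obtain
\[
\|J\bar Sw_k-w_{k+1}\|_{H^{2-k}}\le C\eps^2,\qquad k=0,1,2 .
\]
Applying \eqref{ell} successively to $w_2$, $w_1$ and $w$ yields
\begin{equation}\label{rec}
\mathcal D\le C_1\sum_{k=1}^3\|w_k\|+C\eps^2 ,
\end{equation}
where $C_1$ depends only on the constant in \eqref{ell}.

\subsubsection{Energy of the time derivatives}

To avoid a loss of derivatives we now use $S$ instead of $\tilde S$. Let $S^a=S(U^a,P)$. Differentiating the first form of \eqref{weq}, we find for $k=1,2,3$
\begin{gather}
\partial_tw_k=JSw_k+Jg_k+\partial_t^kr,\qquad g_k=[\partial_t^{k-1},S]w_1+\partial_t^{k-1}g_1,\label{wk}\\
g_1=(S-S^a)\partial_tU^a-M^{-1}\dot P\cdot Kw .\nonumber
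\end{gather}
We claim that
\begin{equation}\label{gk}
\|\nabla g_k\|\le C\eps(\mathcal D+\eps^2).
\end{equation}

The commutator consists of the terms $(\partial_tS)w_1$, $(\partial_tS)w_2$ and $(\partial_t^2S)w_1$. The matrix $\partial_t^jA$, $j=1,2$, is a constant of size $O(\eps)$ plus a function of size $O(\eps)$ in $H^{3-j}$. Also $\partial_t^jKU=O(\eps)$ in $H^{3-j}$. Since $H^2\cdot H^1\subset H^1$, all three terms are $O(\eps\mathcal D)$ in $H^1$.

Each term of $g_1$ contains a factor $w$ and a factor $\partial_tU^a$ or $\dot P$. Consider $\partial_tg_1$ and $\partial_t^2g_1$. If a time derivative falls on any factor $w$, the resulting term is $O(\eps\mathcal D)$ in $H^1$. Otherwise the derivatives fall on $U^a$ or $P$ and produce a further power of $\eps$. The term is then at most $C\eps^2\|w\|_{H^3}\le C\eps^3$.

It remains to bound $\nabla g_1$. With $v^a=(P-Q(U^a))/M$, we have
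\begin{align*}
g_1={}&[N'(U)-N'(U^a)]\partial_tU^a-M^{-1}\dot P\cdot Kw-(v-v^a)\cdot K\partial_tU^a\\
&+M^{-1}\sum_i\big[K_iw\,\langle K_iU,\partial_tU^a\rangle+K_iU^a\langle w,K_i\partial_tU^a\rangle\big].
\end{align*}
The gradients of the first, second and fourth terms are at most $C\eps(\|\nabla w\|+\|w\|_{L^\infty})\le C\eps\mathcal D$. For the other two we use that $\bar U$ and $\partial_P\bar U$ are bounded in $Y$, so that
\begin{equation}\label{pair}
|\langle K\bar U,w\rangle|+|\langle K\partial_P\bar U,w\rangle|\le C\|\nabla w\|\le C\mathcal D .
\end{equation}
We have $U^a=\bar U+O(\eps)$ and $\partial_tU^a=\dot P\cdot\partial_P\bar U+O(\eps^2)$ in $L^2$. Together with \eqref{L2}, this gives
\[
M|v-v^a|=|\langle KU^a,w\rangle+Q(w)|\le C(\mathcal D+\eps^2),\qquad|\langle w,K\partial_tU^a\rangle|\le C\eps(\mathcal D+\eps^2).
\]
This proves \eqref{gk}.

Now put $\mathcal N^2=\eps^4+\sum_{k=1}^3\langle w_k,Sw_k\rangle$. By \eqref{rec}, $\mathcal D\le C\mathcal N$. Since $\langle Sw_k,JSw_k\rangle=0$, Eqs.~\eqref{sizes}, \eqref{wk} and \eqref{gk} give
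\begin{equation}\label{gron}
\frac{d\mathcal N^2}{dt}=\sum_{k=1}^3\big[\langle w_k,(\partial_tS)w_k\rangle+2\langle Sw_k,Jg_k+\partial_t^kr\rangle\big]\le C\eps\,\mathcal N^2 .
\end{equation}
As $\mathcal N(0)\le C\eps^2$, we conclude that
\begin{equation}\label{D}
\mathcal D\le C\eps^2 .
\end{equation}

\subsubsection{Motion of the particle}

Consider the reflection $U(y)\mapsto U(-y)$, acting on each component separately. It maps subsonic steady flows with velocity $v$ to such flows, so $\bar U$ is even by uniqueness. The reflection commutes with $\Pi\bar S$ and anticommutes with $J$, so $\Gamma$ is odd. Hence $\langle K\bar U,\Gamma\dot P\rangle=0$, and expanding the quadratic form $Q$ in \eqref{mom} gives
\begin{equation}\label{vel}
v=\bar v(P)-M^{-1}\big[\langle K\bar U,w\rangle+Q(\Gamma\dot P+w)\big].
\end{equation}
By \eqref{L2}, \eqref{pair} and \eqref{D}, the bracket and its time derivative are $O(\eps^2)$. Since $\partial\bar v/\partial P=\MM^{-1}$, differentiating \eqref{vel} proves \eqref{newton}.

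In the slow time, $d(\eps R)/d\tau=\bar v(P)+O(\eps^2)$ and $dP/d\tau=F(\tau,\eps R)$. Without the error term, this system is \eqref{eff}. Gronwall's inequality gives \eqref{traj} and shows that $P$ stays in the interior of $\mathcal P$. With \eqref{L2} and \eqref{D}, all conditions in \eqref{boot} are improved for small $\eps$. By continuity and the local theory, we may take $t_*=T/\eps$. Finally, $U-U_v=\Gamma\dot P+w+\bar U(P)-U_v$ is $O(\eps)$ in $H^3$. This proves Theorem~\ref{thm1}.

If the force is switched on abruptly, $F(0,0)\ne0$, a weaker statement holds. Now $\|w\|$, $\mathcal D$ and $\mathcal N$ are initially $O(\eps)$. Replace the last condition in \eqref{boot} by $\mathcal D\le L\eps$. Estimates \eqref{sizes}--\eqref{gron} remain valid with $L$-dependent constants, except that $C_1$ is unchanged. They give
\[
\mathcal D\le C_2\eps\,e^{C(L)\eps t}+C(L)\eps^2,
\]
with $C_2$ independent of $L$. Choosing $L$ large and then $T_0>0$ small closes the argument for $t\le T_0/\eps$. On that interval, \eqref{traj} holds with $C\eps$ on the right.

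\subsection{Discussion}\label{disc}

\subsubsection{Positivity and weak potentials}

At $v=0$ the matrix $A$ is diagonal, and \eqref{var} gives $\MM(0)=\Meff\mathbf 1$ with
\begin{equation}\label{Meff}
\Meff=M+m\max_{\nabla\chi\in L^2}\int\big(2\phi_s\,e\cdot\nabla\chi-\rho_s|\nabla\chi|^2\big)\,dy .
\end{equation}
The maximizer solves the continuity equation used by Lehmann~\cite{Lehmann}. Theorem~\ref{thm1} shows that this steady-flow mass is the true inertia of the particle, and extends it to all $|v|<v_c$.

For a radial function $g$ and a constant $\sigma>0$, the Fourier transform gives
\begin{equation}\label{third}
\max_\chi\int\big(2g\,e\cdot\nabla\chi-\sigma|\nabla\chi|^2\big)=\frac1\sigma\int\frac{(e\cdot\xi)^2}{|\xi|^2}|\hat g|^2=\frac1{3\sigma}\int g^2 .
\end{equation}
Consequently,
\begin{equation}\label{two}
\frac{m\int\phi_s^2}{3\sup\rho_s}\le\Meff-M\le\frac{m\int\phi_s^2}{3\inf\rho_s},
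\end{equation}
and $\Meff>M$ unless $V=0$. For weak potentials, $\phi_s\simeq-\rho_0V/mc^2$, so
\begin{equation}\label{weak}
\Meff-M=\frac{\rho_0}{3mc^4}\int V^2\;\Big[1+O\Big(\frac{\sup|V|}{mc^2}\Big)\Big].
\end{equation}
The formula in~\cite{MWJ} is three times larger. There, the tensor $\iint\partial_iV(x)\partial_jV(x')/|x-x'|$ is replaced by $\delta_{ij}$ times its trace, rather than one third of its trace. The corresponding angular factor is present in the semiclassical polaron mass of~\cite{MS}.

\subsubsection{A closed bound and the hard sphere}

The method of Hashin and Shtrikman~\cite{HS} gives an explicit bound at any strength. With $\zeta=\phi_s/(\rho_s+2\rho_0)$, the integrand in \eqref{Meff} equals
\[
\phi_s\zeta^2+2\phi_s(1-\zeta)\,e\cdot\nabla\chi-\rho_0|\nabla\chi|^2-\phi_s|\nabla\chi-\zeta e|^2 .
\]
Dropping the last term and using \eqref{third}, we obtain for $V\le0$
\begin{equation}\label{HSb}
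\Meff-M\le m\int\frac{(\rho_s-\rho_0)^2}{\rho_s+2\rho_0}\,dy .
\end{equation}
For $V\ge0$ the inequality is reversed.

Formula \eqref{Meff} also makes sense when $\phi_s$ is constant in a ball and zero outside, although Theorem~\ref{thm1} does not cover this case. The maximizer then has $\nabla\chi=\zeta e$ in the ball, so \eqref{HSb} is an equality. This is the expression known for nuclei in a neutron fluid~\cite{MB}. For an empty ball it gives half the displaced mass, with no tuning of the barrier height.

\subsubsection{Degenerate Fermi gas}

Here $\rho_s=\rho_0(1-V/\varepsilon_F)^{3/2}$ and $c^2\propto\rho_0^{2/3}$. At high density, \eqref{weak} confirms the decay $\Meff-M\propto\rho_0^{-1/3}$ found in~\cite{MWJ}. At low density that law would diverge, whereas the exact mass saturates.

Let $V\le0$ and $\rho_0\to0$. Then $\phi_s$ converges in $L^1$ to $\rho_*=(2m|V|)^{3/2}/6\pi^2\hbar^3$, by dominated convergence. Put $N_*=\int\rho_*$. The right side of \eqref{HSb} is at most $m\int\phi_s\to mN_*$. For a lower bound, take in \eqref{Meff} a compactly supported $\chi$ that equals $e\cdot y$ for $|y|\le\ell$, with $\nabla\chi$ bounded uniformly in $\ell$. Letting $\rho_0\to0$ and then $\ell\to\infty$, we find
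\begin{equation}
\lim_{\rho_0\to0}\Meff=M+mN_* .
\end{equation}
The particle then carries its whole cloud with it. For the ion--atom potential, $N_*=(2mC_4)^{3/2}/(24\hbar^3b^3)$.

\section{Quantum treatment of the impurity}

For a particle with normalized wave function $\psi$ and density $n=|\psi|^2$, the fluid feels the potential $W=V*n$. Following~\cite{MWJ}, we keep only the adiabatic response of the fluid, but we use the full profile \eqref{static}. With $\hbar=1$,
\begin{equation}\label{nls}
i\partial_t\psi=-\frac{\Delta\psi}{2M}+\big(V*[p'(-W)-\rho_0]\big)\psi .
\end{equation}
The equation studied in~\cite{MWJ} results from replacing the bracket by $-\kappa W$, where $\kappa=p''(0)=\rho_0/mc^2$. Everything below applies to it too, with $p$ replaced by its second order Taylor polynomial.

The conserved energy is $E=E_k-E_b$, where
\[
E_k=\frac{\|\nabla\psi\|^2}{2M},\qquad E_b=\int B(W)\,dx,\qquad B(s)=p(-s)-p(0)+\rho_0s .
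\]
The values of $W$ lie between $\inf V$ and $\sup V$. If $\bar\kappa$ is the maximum of $p''(-s)$ on that interval, then $0\le B(s)\le\bar\kappa s^2/2$ and $|B'(s)|\le\bar\kappa|s|$ there.

We assume that $\nabla\psi$ and $x\psi$ are initially in $L^2$. The potential in \eqref{nls} and its derivatives are bounded and Lipschitz in $n\in L^1$. By the standard theory~\cite{Caz}, the solution is global and keeps these properties.

The mean force exerted by the fluid is
\[
\int n\,\nabla\big(V*B'(W)\big)=-\int B'(W)\nabla W=-\int\nabla B(W)=0 .
\]
It was argued in~\cite{MWJ} that this force is in general nonzero, but the kernel appearing there is odd and its average vanishes. The adiabatic response thus adds no inertia to the center of the packet. It does change the spreading, as we show next.

\subsection{Dispersive effective mass}

Let $I(t)=\int|x|^2n\,dx$. The mass $M^*$ of~\cite{MWJ} is defined by $I(t)\simeq\|\nabla\psi(0)\|^2t^2/(M^*)^2$, and we read this as a statement about $t\to\infty$. We need the Sobolev constant $C_S$, defined by $\|\psi\|_{L^6}\le C_S\|\nabla\psi\|$, for which $C_S^2=\frac13(2/\pi)^{4/3}$. We also put
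\[
\Lambda_q=\bar\kappa\,\|V\|_{L^q}\max\big(\|V\|_{L^q},\|V_1\|_{L^q}\big).
\]

\begin{theorem}\label{thm2}
Suppose that either (a) $MC_S^2\Lambda_{6/5}<1$, or (b) $MC_S^3\Lambda_1\|\nabla\psi(0)\|\le1/4$. Then $E>0$ and $I(t)/t^2\to2E/M$ as $t\to\infty$. Equivalently,
\begin{equation}\label{Mstar}
M^*=M\Big(1-\frac{E_b(0)}{E_k(0)}\Big)^{-1/2}.
\end{equation}
\end{theorem}

Condition (a) is weak coupling and allows every initial state. Condition (b) allows every coupling, provided that the packet is slow. The proof adapts the virial identity~\cite{Glassey} and the pseudoconformal identity of Ginibre and Velo~\cite{GV}.

\subsubsection{Evolution of the width}

The Heisenberg equations give
\begin{equation}\label{vir}
\ddot I=\frac2M(2E_k-Z),\qquad Z=\int B'(W)\;V*\nabla\cdot(xn)\,dx .
\end{equation}
Since $V*\nabla\cdot(xn)=x\cdot\nabla W-V_1*n$, an integration by parts gives $Z=-3E_b-\int B'(W)\,V_1*n$. By Young's inequality, $\max(2E_b,Z)$ is bounded both by $\Lambda_{6/5}\|n\|_{L^{3/2}}^2$ and by $\Lambda_1\|n\|^2$.

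Let $\chi$ be any function with $|\chi|=|\psi|$. The H\"older and Sobolev inequalities give
\[
\|n\|_{L^{3/2}}^2\le\|\psi\|_{L^6}^2\le C_S^2\|\nabla\chi\|^2,\qquad\|n\|^2\le\|\psi\|_{L^6}^3\le C_S^3\|\nabla\psi\|\,\|\nabla\chi\|^2 .
\]
Therefore
\begin{equation}\label{theta}
\max(2E_b,Z)\le2\theta\,\frac{\|\nabla\chi\|^2}{2M},
\end{equation}
with either $\theta=MC_S^2\Lambda_{6/5}$ or $\theta=\theta(t)=MC_S^3\Lambda_1\|\nabla\psi(t)\|$.

In case (a) the first choice is less than $1$. In case (b), as long as $\theta(t)\le1/2$, the choice $\chi=\psi$ gives $E_k(t)\le2E\le2E_k(0)$. This implies $\theta(t)\le\sqrt2/4$, and by continuity $\theta(t)\le1/2$ for all $t$. In both cases, \eqref{theta} holds at all times with a constant $\theta<1$. In particular $E\ge(1-\theta)E_k>0$.

Now choose $\chi=e^{-iM|x|^2/2t}\psi$. Its kinetic energy is
\[
\tilde E_k=E_k-\frac{M\dot I}{2t}+\frac{MI}{2t^2},
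\]
so its total energy $\tilde E=\tilde E_k-E_b$ satisfies
\begin{equation}\label{pc}
\frac d{dt}\frac It=\frac2M(E-\tilde E).
\end{equation}
By \eqref{theta}, $0\le\tilde E\le\tilde E_k$. Differentiating \eqref{pc} and using \eqref{vir} and \eqref{theta}, we get
\[
t\,\frac{d\tilde E}{dt}=-(2\tilde E_k-Z)\le-2(1-\theta)\tilde E .
\]
Hence $0\le\tilde E(t)\le\tilde E(1)\,t^{-2(1-\theta)}$ for $t\ge1$. Integrating \eqref{pc} gives $I/t^2\to2E/M$. Since $\|\nabla\psi(0)\|^2=2ME_k(0)$, this is \eqref{Mstar}, and Theorem~\ref{thm2} is proved.

\subsubsection{Comparison of the two masses}

Formula \eqref{Mstar} has a simple meaning. The packet spends the energy $E_b$ to escape from the deformation that it has created, and therefore expands more slowly. At weak coupling, $(M^*-M)/M\simeq E_b/2E_k$. This is linear in $\rho_0/mc^2$, as observed numerically in~\cite{MWJ}.

The coefficient, however, depends on the initial state. For a wide Gaussian packet with variance $\sigma^2$ in each direction, $E_k=3/8M\sigma^2$ and $E_b\simeq\frac\kappa2(\int V)^2(4\pi\sigma^2)^{-3/2}$. If $\int V\ne0$, then
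\begin{equation}
\frac{M^*-M}{M}\simeq\frac{\kappa M(\int V)^2}{12\pi^{3/2}\sigma}\qquad(\sigma\to\infty).
\end{equation}
More generally, \eqref{theta} gives $E_b(0)/E_k(0)\le MC_S^3\Lambda_1\|\nabla\psi(0)\|$. Combining this with \eqref{two}, we conclude that for every admissible equation of state and every admissible $V\ne0$,
\begin{equation}\label{noneq}
\lim_{E_k(0)\to0}M^*=M<\Meff .
\end{equation}

The different powers of $c$ noted in~\cite{MWJ} can also be explained. Take a weak potential and a radial packet with mean square velocity $\langle v^2\rangle=2E_k/M$. By \eqref{weak}, a rigid particle with the smeared potential $W$ has the added mass $\delta M\simeq2E_b/3c^2$, whereas $M^*-M\simeq E_b/\langle v^2\rangle$. To leading order,
\begin{equation}
M^*-M\simeq\frac{3c^2}{2\langle v^2\rangle}\,\delta M .
\end{equation}
Both shifts measure the same binding energy. One divides it by the squared velocity of sound, and the other by the squared velocity of the packet.

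\section{Conclusions}

We have derived Newton's law with an added mass from the nonlinear Euler equations, with error bounds, for attractive potentials of any depth and throughout the subsonic range $|v|<v_c$. We have also found the dispersive mass in closed form. The hydrodynamic mass is a property of the impurity and the fluid, while the dispersive mass depends on the prepared state, and \eqref{noneq} separates the two at every coupling.

The classical result assumes irrotational flow without vacuum and holds on finite intervals of the slow time. The quantum result concerns the adiabatic equation \eqref{nls}. It does not cover self-bound states or the emission of sound by a spreading packet, which remain to be studied.

\end{document}
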